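# Reflected SDEs with Hölder drift and stable noise in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an SDE with bounded $\beta$-Hölder drift and additive rotationally invariant $\alpha$-stable noise, normally reflected in a closed convex set. Without reflection, the condition $\beta>1-\alpha/2$ is known to give strong existence and pathwise uniqueness. We prove that it does so in every convex domain when $\alpha>1$, with no assumption on the boundary, and in convex polyhedra and smooth convex bodies for all $\alpha\in(0,2)$. In general the condition is not sufficient. For every $\alpha<(\sqrt5-2)/2$ we construct a convex body in $\mathbb R^4$ and an autonomous drift of exponent $\beta>1-\alpha/2$ for which pathwise uniqueness fails.

## 1. Introduction

This paper concerns the reflected equation
$$X_t=x+\int_0^t b(X_s)\,ds+L_t+k_t,\qquad X_t\in K. \tag{1.1}$$
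The set $K\subset\mathbb R^d$ is closed and convex with non-empty interior, and $k$ pushes in an inward normal direction when $X$ is on $\partial K$. The noise $L$ is a rotationally invariant $\alpha$-stable process, $\alpha\in(0,2)$. The drift belongs to $C_b^\beta(\mathbb R^d,\mathbb R^d)$, $\beta\in(0,1)$.

For $K=\mathbb R^d$ the equation has a pathwise unique strong solution as soon as
$$\beta>1-\frac\alpha2. \tag{1.2}$$
This is due to Priola [16] for $\alpha\ge1$ and to Chen, Song and Zhang [5] for $\alpha<1$; see also [6, 22]. We ask two questions. For which convex sets does this regularization by noise persist? Can a convex boundary destroy it?

**Motivation and earlier work.** Reflection in a convex set never increases the distance between two trajectories. For this reason the Lipschitz theory extends to convex domains, see Tanaka [21] and, for equations with jumps, [15, 20]. One might expect the same for Hölder drifts. But the proofs in $\mathbb R^d$ remove the drift by a change of variables, which preserves neither convexity nor the direction of reflection.

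For Brownian noise and smooth domains this obstacle was overcome by Yang and Zhang [25] and by Wang [24]. Gassiat and Mądry [10] treated fractional Brownian noise in rectangular domains, using Lipschitz estimates for the Skorokhod map. We know of no earlier multidimensional result for (1.1) with pure-jump noise and a general Hölder drift, even in a half-space or a ball.

**First main result: well-posedness.** The following is a short form of Theorem 4.1 and Corollary 4.5.

**Theorem 1.1.** *Assume (1.2) and one of the following conditions:*

1. *$\alpha\in(1,2)$, and $K$ is any closed convex set with non-empty interior;*
2. *$\alpha\in(0,2)$, and $K$ is a convex polyhedron or a bounded convex set with $C^4$ boundary.*

*Then (1.1) has a strong solution for every $x\in K$, and pathwise uniqueness holds. If $K$ is bounded, then for almost every path of $L$ the equation has exactly one solution from every $x\in K$, adapted or not.*

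**Second main result: a convex boundary can destroy uniqueness.** For $\alpha<1/2$ put
$$\beta_*(\alpha)=1-\frac{2\alpha^2(3+2\alpha)}{(1+2\alpha)^2}.$$

**Theorem 1.2.** *Let $0<\alpha<1/2$ and $0<\beta<\beta_*(\alpha)$. There are a compact convex set $K\subset\mathbb R^4$ with non-empty interior, a point $x\in K$ and a drift $b\in C_b^\beta(\mathbb R^4,\mathbb R^4)$ for which pathwise uniqueness fails for (1.1).*

We have $\beta_*(\alpha)>1-\alpha/2$ exactly when $\alpha<(\sqrt5-2)/2\approx0.118$. In this range, one drift can be well posed in $\mathbb R^4$, in every polyhedron and in every smooth convex body, and yet be ill posed in $K$. Moreover $\beta_*(\alpha)>1-6\alpha^2$. So the regularity that the noise can replace in all convex domains is $O(\alpha^2)$, against $\alpha/2$ in the whole space.

**Contributions and sources of the method.** The Itô–Tanaka trick [9, 16] expresses the fact that $\int b(X_s)\,ds$ is more regular in the initial point than $b$ is. We obtain this gain without changing variables, through the dyadic martingale argument of Davie [7] and Lê [13]. Three further ingredients are needed.

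(i) A gradient estimate for the reflected semigroup, obtained by shifting the largest jump. The use of the Mecke formula for such estimates is known, see [23]. Our bound involves the Lipschitz constant of the flow, which we then control by a bootstrap.

(ii) For $\alpha>1$, a bound on the probability of touching the boundary of an arbitrary convex body in a short time window. It replaces Lipschitz continuity of the Skorokhod map.

(iii) A boundary that repeatedly folds a line onto a short segment. Folding undoes the displacement produced by the noise but nearly preserves the distance between close solutions.

Convex potentials with a rotating crease were used by Sharifnassab and Golestani [19] for a deterministic sensitivity problem. Deriving non-uniqueness from approximate solutions that separate across infinitely many scales is an established scheme, see Barlow [2] and Hess-Childs and Rowan [11].

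**Plan of the paper and additional comments.** Section 2 fixes the setting. Section 3 proves the boundary estimate, Section 4 proves Theorem 1.1, and Section 5 proves Theorem 1.2. Two auxiliary lemmata are in Appendix A.

**Remark 1.3.** We do not claim that $\beta_*$ is optimal. For $(\sqrt5-2)/2\le\alpha\le1$ we do not decide whether (1.2) suffices in convex sets that are neither smooth nor polyhedral.

## 2. Preliminaries

### 2.1 Notation

We write $\|f\|_0$, $[f]_\beta$ and $\operatorname{Lip}f$ for the supremum norm, the Hölder seminorm and the Lipschitz constant, and $\|f\|_\beta=\|f\|_0+[f]_\beta$. The oscillation and the total variation of a path $w$ on an interval $I$ are $\operatorname{osc}(w;I)$ and $\operatorname{Var}(w;I)$. The nearest-point projection onto $K$ is $\Pi$. The inward normal cone at $x\in K$ is
$$N(x)=\{n:\ \langle n,y-x\rangle\ge0\text{ for all }y\in K\}.$$

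### 2.2 The Lévy process

Filtrations $(\mathcal F_t)$ satisfy the usual conditions. The process $L$ is adapted, and its increments after time $t$ are independent of $\mathcal F_t$. Its Lévy measure is $\nu(dz)=c|z|^{-d-\alpha}dz$.

For a unit vector $e$, the variable $\langle e,L_t\rangle$ has a symmetric unimodal density bounded by $Ct^{-1/\alpha}$. By [4, Proposition VIII.2] and scaling,
$$\mathbb P\Big(\sup_{v\le t}\langle e,L_v\rangle\le x\Big)\le Cx^{\alpha/2}t^{-1/2}. \tag{2.1}$$
If $\alpha<1$, then $V_t=\operatorname{Var}(L;(0,t])$ is an $\alpha$-stable subordinator. Hence
$$\mathbb P(V_t>v)\le Ctv^{-\alpha},\qquad V_t=o(t^q)\ \text{ a.s. as }t\downarrow0,\ \text{ for }q<1/\alpha. \tag{2.2}$$

### 2.3 The Skorokhod problem

Let $w$ be càdlàg with $w_0\in K$. A solution of the Skorokhod problem is a càdlàg path $x=w+k$ in $K$, where $k_0=0$, $k$ has locally bounded variation, and $dk_t=n_t\,d|k|_t$ with unit vectors $n_t\in N(x_t)$. We use two published results.

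- **(S1)** There is exactly one solution $x=\Gamma(w)$, and $\Gamma$ is continuous in the Skorokhod $J_1$ topology [14, 21].
- **(S2)** If $K$ is a polyhedron, there is a constant $C_\Gamma$ such that $\sup_{t\le T}|\Gamma(w)_t-\Gamma(w')_t|\le C_\Gamma\sup_{t\le T}|w_t-w'_t|$ for all $w,w',T$ [8].

The map $\Gamma$ is non-anticipative, can be restarted at any time, and satisfies $x_t=\Pi(x_{t-}+\Delta w_t)$.

**Lemma 2.1.** *Let $x=\Gamma(w)$, $x'=\Gamma(w')$ and $s\le t$.*

(i) *$|x_t-x'_t|\le|x_s-x'_s|+\operatorname{Var}(w-w';(s,t])$.*

(ii) *Suppose that $B(o,r)\subset K\subset B(o,R)$ and $O:=\operatorname{osc}(w;[s,t])\le r/2$. Then $\operatorname{osc}(x;[s,t])\le C_KO$, where $C_K=1+8R^2/r^2$.*

*Proof.* If $\delta$ is càdlàg with bounded variation and $F$ is smooth and convex, then
$$F(\delta_t)-F(\delta_s)\le\int_{(s,t]}\langle\nabla F(\delta_u),d\delta_u\rangle.$$
For (i), take $\delta=x-x'$ and $F=(|\cdot|^2+\varepsilon^2)^{1/2}$. Use $\langle\delta_u,d(k-k')_u\rangle\le0$ and let $\varepsilon\to0$.

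For (ii), put $v=\operatorname{Var}(k;(s,t])$. Since $\langle x_u-x_s,dk_u\rangle\le0$,
$$\tfrac12|k_t-k_s|^2\le\int_{(s,t]}\langle k_u-k_s,dk_u\rangle\le Ov .$$
Every unit normal at $x_u$ satisfies $\langle n,o-x_u\rangle\ge r$. Therefore
$$rv\le\int_{(s,t]}\langle o-x_u,dk_u\rangle\le R|k_t-k_s|+Ov\le R\sqrt{2Ov}+rv/2,$$
and $v\le8R^2O/r^2$. ∎

### 2.4 Solutions and hypotheses

For $\varepsilon\ge0$, an *$\varepsilon$-solution* with drift $b$ is an adapted càdlàg process such that
$$X=\Gamma\Big(X_0+\int_0^\cdot\big(b(X_s)+e_s\big)ds+L\Big)$$
for a progressively measurable $e$ with $|e|\le\varepsilon$. A solution of (1.1) is a $0$-solution. It is *strong* if it is adapted to the augmented filtration of $X_0$ and $L$. *Pathwise uniqueness* means that two solutions on one filtered space, with the same $X_0$ and $L$, coincide almost surely.

- **Hypothesis 1.** $\alpha\in(1,2)$ and $K$ is bounded.
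- **Hypothesis 2.** $K$ is a polyhedron.
- **Hypothesis 3.** $K$ is bounded and $\partial K$ is of class $C^4$.

## 3. Contact with the boundary

**Theorem 3.1.** *Assume Hypothesis 1, and let $B>0$ and $0<\kappa<1/2$. There is a constant $C$ such that, whenever $X=\Gamma(w)$ with $w=X_0+\int_0^\cdot a_s\,ds+L$ and $|a|\le B$,*
$$\mathbb P\big(X_u\in\partial K\text{ for some }u\in[t-h,t]\big)\le C(h/t)^\kappa,\qquad0<h\le t\le1 .$$

By the Borel–Cantelli lemma, the contact times in $[0,1]$ therefore have upper box dimension at most $1/2$. For dimension results on reflected Brownian motion see [3].

The idea is that, seen backwards from a contact time, the noise must stay almost in a half-space. This half-space may change with the scale, but only a bounded number of times.

*Proof.* Fix $\gamma\in(\alpha\kappa,\alpha/2)$. Let $\Lambda\ge2$, to be chosen later, and put $\theta=\Lambda^{-1/\alpha}$. The constants $C_1,C_2$ below do not depend on $\Lambda$.

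Choose $u_*\in(0,1]$ with $Bu_*^{1-1/\alpha}\le\theta$. We may assume $h\le u_*t$. Put $u_j=\Lambda^jh$, and let $J$ be the largest index with $u_J\le u_*t$. Put $s_j=t-u_j$ and $s_{-1}=t$. For $0\le j\le J$ and unit vectors $e$, define
$$\zeta_j=1+u_j^{-1/\alpha}\operatorname{osc}(L;[s_j,s_{j-1}]),\qquad S_j(e)=u_j^{-1/\alpha}\sup_{s\in[s_j,s_{j-1}]}\langle e,L_{s_{j-1}}-L_s\rangle .$$
Let $Y_0=\zeta_0$ and $Y_j=\theta Y_{j-1}+\zeta_j$. Then $Y_j\ge1$ and
$$O_j:=\operatorname{osc}(w;[s_j,t])\le(1+B)u_j^{1/\alpha}Y_j. \tag{3.1}$$

Take $o,r,R$ as in Lemma 2.1(ii), and put $r_0=r/(2C_K)$. Let $l$ be the first $j\le J$ with $O_j>r_0$, and $l=J$ if there is none. In both cases (3.1) gives
$$Y_l\ge c_0\theta^{\,l-J},\qquad c_0=\min\{1,r_0/(1+B)\}. \tag{3.2}$$

**Step 1: geometry.** Suppose that $X$ touches $\partial K$ during $[t-h,t]$. For $j<l$, let $\mathcal N_j$ be the set of unit normals at the points $X_u$, $u\in[s_j,t]$. These sets are non-empty and increase with $j$. By Lemma 2.1(ii), each $n\in\mathcal N_j$ satisfies $\langle n,o-X_t\rangle\ge r/2$. So every point of the closed convex hull of $\mathcal N_j$ has norm at least $c:=r/(2R)$.

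Call the index $0$ a *break*. After a break $i$, the next break is the first $j\in(i,l)$ for which $\mathcal N_j$ contains a vector at distance greater than $c$ from $\mathcal N_i$. The breaks produce $c$-separated unit vectors, so their number is at most some $m=m(d,c)$.

Let $j<l$ not be a break, and let $i<j$ be the last break before it. Let $q$ be the point of least norm in the closed convex hull of $\mathcal N_i$, and put $e=q/|q|$. Then $\langle e,n\rangle\ge|q|\ge c$ on $\mathcal N_i$, and so $\langle e,n\rangle\ge0$ on $\mathcal N_j$. Hence, for $s\in[s_j,s_{j-1}]$,
$$\langle e,k_{s_{j-1}}-k_s\rangle\ge0 .$$
Each $n\in\mathcal N_i$ is a normal at some $X_u$ with $u\in[s_{j-1},t]$. Therefore
$$\langle n,X_{s_{j-1}}-X_s\rangle\le\langle n,X_{s_{j-1}}-X_u\rangle\le C_KO_{j-1},$$
and the same bound holds with $q$ in place of $n$. The two estimates give
$$\langle e,w_{s_{j-1}}-w_s\rangle\le C_KO_{j-1}/c.$$

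Fix a finite $\theta$-net $\mathcal E$ of the unit sphere, and choose $e_i\in\mathcal E$ within $\theta$ of $e$. By (3.1) and the choice of $u_*$,
$$S_j(e_i)\le c^{-1}C_K(1+B)\theta Y_{j-1}+\theta+\theta\zeta_j\le C_1\theta\,Y_{j-1}\zeta_j. \tag{3.3}$$

**Step 2: probability.** Fix deterministic values of $l$, of the breaks, and of the vectors $e_i\in\mathcal E$. There are at most $C_\Lambda(J+1)^{m+1}\le C'_\Lambda2^J$ choices.

For a non-break $j<l$, let $E_j$ be the event (3.3). Let $\mathcal G_j$ be generated by the increments of $L$ on $[s_j,t]$. The pair $(\zeta_j,S_j(e_i))$ is independent of $\mathcal G_{j-1}$. By time reversal, scaling and Lemma A.2, both $\mathbb E\zeta_j^\gamma$ and $\mathbb E[\zeta_j^{2\gamma}S_j(e_i)^{-\gamma}]$ are bounded independently of $\Lambda$. Since $\gamma<1$,
$$Y_j^\gamma1_{E_j}\le\theta^\gamma Y_{j-1}^\gamma+\zeta_j^\gamma\Big(\frac{C_1\theta Y_{j-1}\zeta_j}{S_j(e_i)}\Big)^\gamma .$$
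So there is $C_2\ge1$ such that
$$\mathbb E[Y_j^\gamma1_{E_j}\mid\mathcal G_{j-1}]\le C_2\theta^\gamma Y_{j-1}^\gamma$$
at non-breaks, while $\mathbb EY_0^\gamma\le C_2$ and $\mathbb E[Y_j^\gamma\mid\mathcal G_{j-1}]\le C_2Y_{j-1}^\gamma$ for all $j\ge1$.

At least $l-m$ indices are non-breaks. By Markov's inequality, the probability that (3.2) and all the events $E_j$ hold is at most
$$c_0^{-\gamma}\theta^{\gamma(J-l)}C_2^{\,l+1}\theta^{\gamma(l-m)}.$$
Summing over the choices bounds the probability of contact by $C''_\Lambda(2C_2\theta^\gamma)^J$. Since $\gamma/\alpha>\kappa$, we can fix $\Lambda$ so that $2C_2\theta^\gamma\le\Lambda^{-\kappa}$. Finally, $\Lambda^{-J}\le\Lambda h/(u_*t)$. ∎

## 4. Existence, uniqueness and stability

Throughout this section we assume (1.2), which says that
$$\eta:=1-\frac{1-\beta}{\alpha}>\frac12 .$$

**Theorem 4.1.** *Assume one of Hypotheses 1–3, and let $b\in C_b^\beta(\mathbb R^d,\mathbb R^d)$.*

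(i) *Let $X,Y$ be $\varepsilon$-solutions with $|X_0-Y_0|+\varepsilon\le\rho$ for a constant $\rho>0$. Then, for all $p\ge1$ and $T>0$,*
$$\Big\|\sup_{t\le T}|X_t-Y_t|\Big\|_{L^p}\le C\rho,$$
*where $C$ depends only on $p,T,\nu,\beta,K$ and an upper bound for $\|b\|_\beta$.*

(ii) *For every $K$-valued $\mathcal F_0$-measurable $X_0$ there is a strong solution, and pathwise uniqueness holds.*

(iii) *If $K$ is bounded, then for almost every path of $L$ and all $x\in K$, equation (1.1) has exactly one càdlàg solution.*

In Sections 4.1 and 4.2 we assume in addition that $b$ is Lipschitz. No constant $C$ will depend on $\operatorname{Lip}b$.

### 4.1 Smoothing along trajectories

By Lemma 2.1(i) and Picard iteration, the equation started from $x$ at time $s$ has a unique solution $\Phi_{s,t}(x)$ for every path of the noise. Put $P_tf(x)=\mathbb Ef(\Phi_{0,t}(x))$ and
$$M_T=\sup_{x\ne y}\frac{\big\|\sup_{t\le T}|\Phi_{0,t}(x)-\Phi_{0,t}(y)|\big\|_{L^2}}{|x-y|}.$$
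Gronwall's lemma and the Markov property give
$$1\le M_T\le e^{T\operatorname{Lip}b},\qquad M_{2T}\le M_T^2. \tag{4.1}$$

**Lemma 4.2.** *For bounded Lipschitz $f$ on $\mathbb R^d$ and $t>0$,*
$$\operatorname{Lip}(P_tf)\le CM_t[f]_\beta\,t^{\eta-1}.$$

*Proof.* Let $\Delta$ be the size of the largest jump of $L$ in $(0,t]$, so that $\mathbb P(\Delta\le r)=\exp(-c'tr^{-\alpha})$. This jump is almost surely unique. Applying the Mecke formula [12, Theorem 4.1] to it gives
$$P_tf(x)=\int_0^t\mathbb E\int_{\mathbb R^d}(f\circ\Phi_{s,t}\circ\Pi)\big(\Phi_{0,s}(x)+z\big)\,g_\Delta(z)\,dz\,ds,$$
where $g_r(z)=c|z|^{-d-\alpha}1_{\{|z|>r\}}$.

The distributional gradient of $g_r$ has total mass $Cr^{-1-\alpha}$. Hence $\|g_r(\cdot-v)-g_r\|_{L^1}\le C|v|r^{-1-\alpha}$. Changing variables in $z$ and using the Cauchy–Schwarz inequality, we get
$$\operatorname{Lip}(P_tf)\le C\|f\|_0\,tM_t\|\Delta^{-1-\alpha}\|_{L^2}\le CM_t\|f\|_0\,t^{-1/\alpha}.$$
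Also $\operatorname{Lip}(P_tf)\le M_t\operatorname{Lip}f$. Mollify $f$ at scale $t^{1/\alpha}$. Apply the second bound to the mollified function and the first to the remainder. ∎

Let $\mathcal D_m$ be the family of the $2^m$ closed dyadic subintervals of $[0,T]$ of generation $m$. We write $Z_I$ for the increment of a process $Z$ over an interval $I$.

**Lemma 4.3.** *Let $X,Y$ be $\varepsilon$-solutions and $\delta=X-Y$. Let $\tau$ be a stopping time such that $|\delta_t|+\varepsilon\le\rho$ for $t\le\tau$. For bounded Lipschitz $f$, put*
$$Z_t=\int_0^{t\wedge\tau}\big(f(X_s)-f(Y_s)\big)ds.$$
*Then, for $s\le t\le T\le1$ and $p\ge2$,*
$$\|Z_t-Z_s\|_{L^p}\le C_pM_T[f]_\beta\,\rho\,(t-s)^\eta. \tag{4.2}$$
*Moreover, $Z^*:=\sum_{m\ge0}\max_{I\in\mathcal D_m}|Z_I|$ satisfies*
$$\sup_{t\le T}|Z_t|\le Z^*,\qquad\mathbb EZ^*\le CM_T[f]_\beta\,\rho\,T^\eta. \tag{4.3}$$

*Proof.* Divide $[0,t]$ by points $t_i=ih$. The difference $\mathbb E[f(X_t)\mid\mathcal F_0]-P_tf(X_0)$ equals
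$$\sum_i\mathbb E\Big[P_{t-t_{i+1}}f(X_{t_{i+1}})-P_{t-t_{i+1}}f\big(\Phi_{t_i,t_{i+1}}(X_{t_i})\big)\,\Big|\,\mathcal F_0\Big].$$
In each term the two arguments differ by at most $\varepsilon he^{h\operatorname{Lip}b}$. Use Lemma 4.2, and $\operatorname{Lip}f<\infty$ for the last term. Letting $h\to0$ bounds the difference by $CM_T[f]_\beta\,\varepsilon t^\eta$. Consequently
$$\big|\mathbb E[f(X_t)-f(Y_t)\mid\mathcal F_0]\big|\le CM_T[f]_\beta(|\delta_0|+\varepsilon)\,t^{\eta-1}.$$

This estimate also applies to the processes restarted at a stopping time. We have
$$Z_t-Z_s=1_{\{\tau>s\}}\Big(\int_s^t-\int_{\tau\wedge t}^t\Big)\big(f(X_u)-f(Y_u)\big)du .$$
Restarting at $s$ in the first integral and at $\tau$ in the second gives
$$|\mathbb E[Z_t-Z_s\mid\mathcal F_s]|\le CM_T[f]_\beta\,\rho\,(t-s)^\eta.$$
Lemma A.1 now yields (4.2).

The first part of (4.3) follows by dyadic expansion. The second follows from $\mathbb E\max_{\mathcal D_m}|Z_I|\le2^{m/2}\max_{\mathcal D_m}\|Z_I\|_{L^2}$ and $\eta>1/2$. ∎

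### 4.2 Two solutions rarely separate quickly

**Proposition 4.4.** *Assume one of Hypotheses 1–3. There are constants $D=D(K)\ge2$ and $C_*$ with the following property. Let $X,Y$ be $\varepsilon$-solutions with $\varepsilon\le1$, put $\delta=X-Y$, and suppose $|\delta_0|+\varepsilon\le\rho$. Then $\tau=\inf\{t:|\delta_t|+\varepsilon\ge D\rho\}$ satisfies*
$$\mathbb P(\tau\le T)\le C_*M_T\,T^{1/2},\qquad T\le1 .$$

*Proof.* The process $|\delta|$ has no upward jumps, so $|\delta_t|+\varepsilon\le D\rho$ on $[0,\tau]$. We show that
$$\sup_{t\le\tau\wedge T}|\delta_t|\le C_0\rho+W,\qquad\mathbb EW\le CD\rho\,M_TT^{1/2}, \tag{4.4}$$
with $W\ge0$ and $C_0=C_0(K)$. This suffices: for $D=C_0+2$, the event $\{\tau\le T\}$ forces $W\ge\rho$.

**Case 1: Hypothesis 1.** Define $Z$ as in Lemma 4.3 with $f=b$. Call a dyadic interval *free* if neither $X$ nor $Y$ touches $\partial K$ during it. By Theorem 3.1, the $i$-th interval of any generation fails to be free with probability at most $Ci^{-\kappa}$. In particular the total length $\lambda_m$ of the non-free intervals in $\mathcal D_m$ decreases to zero almost surely.

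Fix $t\le\tau\wedge T$ and $m_0$. Consider the maximal members of the family of free dyadic intervals that lie in $[0,t]$ and have generation at most $m_0$. Across such an interval $I$ there is no reflection, so $|\delta|$ increases by at most $|Z_I|+2\varepsilon|I|$. The rest of $[0,t]$ is a finite union of intervals of total length at most $\lambda_{m_0}+2^{-m_0}T$. There $|\delta|$ increases at rate at most $2\|b\|_0+2\varepsilon$, by Lemma 2.1(i).

In each generation, all the maximal intervals except at most one have a non-free parent. Letting $m_0\to\infty$ gives the first part of (4.4), with $C_0=3$ and
$$W=Z^*+\sum_{m\ge1}\sum_{I\in\mathcal D_m}|Z_I|\,1_{\{\text{the parent of }I\text{ is not free}\}}.$$
By Hölder's inequality and (4.2), the expectation of the double sum is at most
$$CD\rho\,M_TT^\eta\sum_m2^{-m\eta}\,2^{m(1-\kappa(1-1/p))}.$$
The series converges for $\kappa$ close to $1/2$ and $p$ large, because $\eta>1/2$.

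**Case 2: Hypothesis 2.** With the same $Z$, (S2) and (4.3) give (4.4) for $C_0=3C_\Gamma$ and $W=C_\Gamma Z^*$.

**Case 3: Hypothesis 3.** We flatten the boundary, in the manner of [1]. Let $\phi$ be the signed distance to $\partial K$, positive inside $K$. Choose $r>0$ so that $\{|\phi|<5r\}$ is a tubular neighbourhood of $\partial K$. On it, $\phi$ is $C^4$ and $\nabla\phi$ is constant along normal segments. Choose smooth functions $\chi,\psi$ on $\mathbb R$ such that:

- $\chi(u)=u$ for $|u|\le r$, $\chi(u)=0$ for $|u|\ge3r$, and $0\le\chi(u)\le u$ for $u\ge0$;
- $\psi$ is nondecreasing, $\psi(u)=u$ for $|u|\le3r$, and $\psi'(u)=0$ for $|u|\ge4r$.

The map
$$\Psi(x)=(\Psi_1(x),\Psi_2(x))=\big(x-\chi(\phi(x))\nabla\phi(x),\ \psi(\phi(x))\big)\in\mathbb R^d\times\mathbb R$$
has bounded derivatives of orders one to three. Let $\bar n$ be a bounded Lipschitz extension of $\nabla\phi$ from $\{0\le\phi\le3r\}$. On $K$ we have $x=\Psi_1+\chi(\Psi_2)\bar n(\Psi_1)$, and therefore $|x-y|\le C|\Psi(x)-\Psi(y)|$.

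On $\partial K$ we have $\nabla\Psi\,\nabla\phi=(0,1)$. If $\operatorname{dist}(x,K)\le r$, then $\Psi(\Pi x)=\Psi(x)+(0,\operatorname{dist}(x,K))$. Let $\mu$ be the jump measure of $L$, and $\tilde\mu$ its compensated version. Itô's formula gives
$$\Psi(X_t)=\Psi(X_0)+\int_0^t\nabla\Psi(X_s)\big(b(X_s)+e_s\big)ds+U_t(X)+(0,\ell_t).$$
Here $\ell$ is nondecreasing, $d\ell$ is carried by $\{t:\Psi_2(X_t)=0\}$, and
$$\begin{aligned}U_t(X)={}&\int_0^t\!\!\int_{|z|\le r}\big[\Psi(X_{s-}+z)-\Psi(X_{s-})\big]\tilde\mu(ds,dz)\\&+\int_0^t\!\!\int_{|z|\le r}\big[\Psi(X_s+z)-\Psi(X_s)-\nabla\Psi(X_s)z\big]\nu(dz)\,ds\\&+\int_0^t\!\!\int_{|z|>r}\big[\Psi(\Pi(X_{s-}+z))-\Psi(X_{s-})\big]\mu(ds,dz).\end{aligned}$$
Thus $\Psi(X)$ solves a Skorokhod problem in the half-space $\mathbb R^d\times[0,\infty)$, and so does $\Psi(Y)$.

The three integrands are Lipschitz in the state, with constants $C|z|$, $C|z|^2$ and $C$. By Doob's inequality,
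$$\mathbb E\sup_{t\le\tau\wedge T}|U_t(X)-U_t(Y)|\le CD\rho\,T^{1/2}.$$
Now (4.4) follows from (S2) for the half-space and from (4.3) with $f=\nabla\Psi\,b$. ∎

### 4.3 Proof of Theorem 4.1

**Step 1: Lipschitz drift.** Let $\varepsilon\le1$. Put $\tau_0=0$ and $\tau_l=\inf\{t:|\delta_t|+\varepsilon\ge D^l\rho\}$. Apply Proposition 4.4 after time $\tau_l$, conditionally on an arbitrary event of $\mathcal F_{\tau_l}$ on which $\tau_l<\infty$. This gives
$$\mathbb P(\tau_{l+1}-\tau_l\le T\mid\mathcal F_{\tau_l})\le C_*M_TT^{1/2},\qquad T\le1. \tag{4.5}$$

Choose $T_0\le1$ with $4D^2C_*T_0^{1/2}\le(2D^2)^{-1}$. Suppose that $T\le T_0$ and $M_T\le4D^2$. Then $\mathbb P(\tau_l\le T)\le(2D^2)^{-l}$. Taking $\varepsilon=0$ and $\rho=|x-y|$, we obtain
$$M_T^2\le\sum_{l\ge0}D^{2l+2}(2D^2)^{-l}=2D^2 .$$
Together with (4.1), this shows that $M_T\le2D$ implies $M_{2T}\le2D$ whenever $2T\le T_0$. By (4.1) again, $M_{2^{-n}T_0}\le2D$ for large $n$. Hence $M_{T_0}\le2D$.

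It follows from (4.5) that $\mathbb E[e^{-\lambda(\tau_{l+1}-\tau_l)}\mid\mathcal F_{\tau_l}]\le q(\lambda)$, where $q(\lambda)\to0$ as $\lambda\to\infty$, independently of $\operatorname{Lip}b$. So $\mathbb P(\tau_l\le T)\le e^{\lambda T}q(\lambda)^l$ for every $T$. Choosing $\lambda$ with $D^pq(\lambda)\le1/2$ proves (i).

**Step 2: Hölder drift.** For $\varepsilon>1/2$, assertion (i) is immediate from Lemma 2.1(i). Otherwise let $b_n$ be mollifications of $b$, so that $\|b_n\|_\beta\le\|b\|_\beta$ and $\varepsilon_n:=\|b_n-b\|_0\to0$. An $\varepsilon$-solution for $b$ is an $(\varepsilon+\varepsilon_n)$-solution for $b_n$. Step 1 therefore gives (i), and with it pathwise uniqueness.

The strong solutions $X^n$ for $b_n$ are $\varepsilon_n$-solutions for $b$. By (i) they form a Cauchy sequence, uniformly on compact time intervals. By Lemma 2.1(i) the limit solves (1.1). This proves (ii).

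**Step 3: uniqueness path by path.** We use the argument of Shaposhnikov [18]; see also [17]. Fix $T$, $\lambda<1$ and $\iota>0$ with $(1+\beta)\lambda>1+\iota$.

By (i) and Kolmogorov's chaining argument, for each dyadic $s$ the solution $\Phi_{s,t}(x)$ has a version that is $\lambda$-Hölder in $x$, uniformly in $t\in[s,T]$. The Hölder constant $H_s$ has all moments, bounded uniformly in $s$. By (ii), continuity in $x$ and the Borel–Cantelli lemma, the following hold on one event of full probability:

- $\Phi_{s,\cdot}(x)$ solves the equation for all dyadic $s$ and all $x$;
- $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for all dyadic $s\le u\le t$;
- $H_{i2^{-n}}\le2^{\iota n}$ for all $i\le2^nT$ and all large $n$.

On this event, let $g$ be any solution starting from $x$, and put $s_i=i2^{-n}$. Two applications of Lemma 2.1(i) give
$$|g(s_{i+1})-\Phi_{s_i,s_{i+1}}(g(s_i))|\le C2^{-n(1+\beta)}.$$
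For dyadic $t\le T$, telescoping $\Phi_{s_i,t}(g(s_i))$ yields
$$|g(t)-\Phi_{0,t}(x)|\le C\,2^{n(1+\iota-(1+\beta)\lambda)}\to0.$$
Right-continuity completes the proof. ∎

**Corollary 4.5.** *If $\alpha\in(1,2)$, strong existence and pathwise uniqueness hold for (1.1) in every closed convex $K$ with non-empty interior.*

*Proof.* For large $R$, let $X^R$ be the strong solution in $K_R=K\cap\overline{B(0,R)}$. The stopping times
$$\sigma_R=\inf\{t:|\Gamma(x+L)_t|+\|b\|_0t\ge R\}$$
increase to infinity. Consider an input $x+\int_0^\cdot a_s\,ds+L$ with $|a|\le\|b\|_0$. By Lemma 2.1(i), its reflection in $K$ stays in $K_R$ on $[0,\sigma_R)$, and so equals its reflection in $K_R$ there. In particular $X^R$ solves (1.1) in $K$ on $[0,\sigma_R)$.

Conversely, by Theorem 4.1(ii), an adapted solution in $K$ on $[0,\sigma_R)$ extends to a solution in $K_R$. It therefore equals $X^R$ on $[0,\sigma_R)$. Let $R\to\infty$. ∎

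This completes the proof of Theorem 1.1.

## 5. Failure of pathwise uniqueness

We now prove Theorem 1.2. Points of $\mathbb R^4$ are written $(x,z,y)$ with $y=(y_1,y_2)$, and $e_3$ is the direction of $y_1$.

The drift carries the solution along a parabolic floor, so that $x$ acts as a clock. At prescribed values of $x$, flat pieces of the boundary project $y$ onto half-planes. These projections fold the $y_1$-axis onto a tiny interval, on which the drift is expanding.

### 5.1 Folding by projections

**Lemma 5.1.** *Let $0<r<s$, $I=\lceil\log_2(s/r)\rceil$, and let $m>5$ be an integer. There are $p=2+(I+1)m$ closed half-planes of $\mathbb R^2$, all containing $0$, and a finite set $B\subset\mathbb R$ whose points are at least $r$ apart, with the following properties.*

(i) *Projecting successively onto the half-planes sends any $y$ with $|y_1|\le s$ to $(F(y_1),0)$, where $F:[-s,s]\to[0,r]$.*

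(ii) *If no point of $B$ lies between $u,v\in[-s,s]$, then*
$$(1-5/m)^{I+1}|u-v|\le|F(u)-F(v)|\le|u-v|.$$

*Proof.* The first two half-planes are $\{y_2\ge0\}$ and $\{y_2\le0\}$. They send $y$ to $(y_1,0)$.

Let $\theta_j=(\cos(j\pi/m),\sin(j\pi/m))$, and let $\theta_j^\perp$ be its rotation by $\pi/2$. For $c\ge0$ consider the half-planes
$$\{y:\langle y-(c,0),\theta_j^\perp\rangle\ge0\},\qquad j=1,\dots,m .$$
They all contain the ray $(-\infty,c]\times\{0\}$. For $t>0$, the $j$-th projection sends $(c,0)+t\theta_{j-1}$ to $(c,0)+t\cos(\pi/m)\theta_j$. On the axis, their composition therefore fixes $u\le c$ and sends $u>c$ to $c-\mu(u-c)$, where
$$\mu=\cos^m(\pi/m)\ge1-5/m .$$
Call this map the fold at $c$.

Put $d_i=r(1+1/\mu)^i$, so that $d_I\ge s$. Apply first the mirror image of the fold at $0$, which sends $u<0$ to $-\mu u$. Each of its two branches on $[-d_I/\mu,d_I]$ maps onto $[0,d_I]$. Then apply the folds at $d_{I-1},\dots,d_0$. Each of the two branches of the fold at $d_i$ on $[0,d_{i+1}]$ maps onto $[0,d_i]$.

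The composition is piecewise affine, with slopes of modulus in $[\mu^{I+1},1]$. Every piece is mapped onto $[0,r]$, so it has length at least $r$. Let $B$ be the set of endpoints of the pieces. ∎

### 5.2 The domain and the drift

**Parameters.** Since $\beta<\beta_*(\alpha)$, there is $a$ with
$$a>\frac{2\alpha(3+2\alpha)}{1-2\alpha},\qquad\frac{\alpha a}{1+a}<1-\beta .$$
Choose
$$R<\frac{1+a}\alpha,\qquad S<\frac a\alpha,\qquad A>1+\frac{1+a}\alpha,\qquad\iota>0,$$
each so close to its bound that
$$R(1-\beta)>a,\quad R>\max\{S,2+2a\},\quad\frac S2>2+\alpha(A+1)+4\iota,\quad R+S>A+1+a+\iota. \tag{5.1}$$
This is possible. At the limiting values, the third inequality reads $a/(2\alpha)>3+a+2\alpha$, which is our lower bound on $a$. The fourth reads $S>2+a$, which follows from the third.

Let $n_0$ be a large integer. Constants below do not depend on $n_0$, and we increase $n_0$ whenever needed. Put
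$$t_n=n^{-a},\quad h_n=t_{n-1}-t_n\asymp n^{-1-a},\quad s_n=n^{-S},\quad r_n=n^{-R},\quad\varepsilon_n=n^{-A}.$$
For $n>n_0$ we call $[t_n,t_{n-1}]$ the *$n$-th cycle*, so later cycles have smaller indices. During the $n$-th cycle, $s_n$ will bound the total effect of the noise, $r_n$ will be the size of the expanding region, and $\varepsilon_n$ the separation of two solutions.

**The domain.** Apply Lemma 5.1 with $r=r_n$, $s=s_n$ and $m=\lceil n^{1+2\iota}\rceil$. We obtain $F_n$, $B_n$ and $p_n\le Cn^{1+3\iota}$ half-planes $\{\ell_{n,i}\le0\}$. Here $\ell_{n,i}$ is affine with unit gradient, and $\ell_{n,i}(y)\le|y|$. Put
$$u_n=t_n+h_n/3,\qquad\xi_{n,i}=u_n+5i\sqrt{s_n},\qquad v_n=u_n+5(p_n+1)\sqrt{s_n}.$$
By (5.1), $v_n-u_n\le Cn^{1+3\iota-S/2}=o(h_n)$, so $v_n\le t_n+h_n/2$.

With $H=z-x^2/2$, let $K$ be the set of points in the closed ball $\overline{B(0,2)}$ that satisfy
$$H\ge0,\qquad\ell_{n,i}(y)\le H+\tfrac12(x-\xi_{n,i})^2\quad(n>n_0,\ 1\le i\le p_n). \tag{5.2}$$
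We call the latter constraints *gates*. They are affine, because $H+\frac12(x-\xi)^2=z-\xi x+\xi^2/2$. Hence $K$ is compact and convex, and $(0,1,0,0)$ is an interior point. The set $K$ contains the curve $\gamma(t)=(t,t^2/2,0,0)$, $0\le t\le1$.

Suppose that $t$ lies in the $n$-th cycle and that a point of $K$ is within $s_n$ of $\gamma(t)$. Then every gate with $|t-\xi|\ge2\sqrt{s_n}$ holds at that point with slack at least $s_n/2$. Consequently:

> **(G)** At most one gate is tight at that point. If one is, it belongs to the $n$-th cycle and $|t-\xi_{n,i}|<2\sqrt{s_n}$. The normal cone is generated by $(-x,1,0,0)$ if $H=0$, and by $(-\xi_{n,i},1,-\nabla\ell_{n,i})$ if this gate is tight.

In particular, near $\gamma$ the reflection does not act on $y$ outside the intervals $[u_n,v_n]$.

**The drift.** Let $b_0=(1+x,x-1,0,0)$, with $x$ truncated to $[-2,2]$. Since $\gamma'=b_0(\gamma)+(-t,1,0,0)$, the curve $\gamma$ solves the noiseless reflected equation with drift $b_0$.

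Let $\chi_n\ge0$ be the tent function supported on $[t_n+2h_n/3,\,t_n+5h_n/6]$ with integral
$$g_n:=\log(\varepsilon_{n-1}/\varepsilon_n)\le C/n .$$
Let $G_n(u)=\max\{-3r_n,\min\{u,3r_n\}\}$, and set
$$b=b_0+\sum_{n>n_0}\chi_n(x)\,G_n(y_1)\,e_3 .$$
The $n$-th term is bounded by $Cn^ar_n$ and has Lipschitz constant at most $Cn^a$. Its $\beta$-Hölder seminorm is thus at most $Cn^ar_n^{1-\beta}\le C$. The supports are disjoint, so $b\in C_b^\beta$.

The partial sums $b^N$, over $n\le N$, are Lipschitz and converge uniformly to $b$. They satisfy
$$|b^N-b_0|\le C|x|^{R/a-1},\qquad\text{where }R/a-1>1. \tag{5.3}$$

### 5.3 The gates act as exact projections

**Lemma 5.2.** *Let $\bar X=(x,z,y)$ solve the noiseless reflected equation with drift $b_0$ on $[u_n,v_n]$, with $|\bar X_{u_n}-\gamma(u_n)|\le s_n/2$. Then $y(v_n)=(F_n(y_1(u_n)),0)$.*

*Proof.* By Lemma 2.1(i) and Gronwall's lemma, $\bar X$ is Lipschitz and $|\bar X_t-\gamma(t)|\le s_n$. So (G) applies. For large $n_0$, both $x$ and all the $\xi_{n,i}$ lie in $[0,1/10]$.

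We first show that $H$ vanishes before the first gate is reached. Almost everywhere on $\{H>0\}$,
$$\bar X'=b_0+\lambda(-\xi,1,-\nabla\ell),\qquad\lambda\ge0,$$
where $(\xi,\ell)$ is the tight gate, and $\lambda=0$ if there is none. Almost everywhere on $\{\lambda>0\}$ the slack of this gate has derivative zero, which gives
$$\lambda=\frac{1-x+\xi(1+x)}{2+\xi^2}\le0.6 .$$
Hence $H'=-(1+x^2)+\lambda(1+x\xi)\le-1/4$ almost everywhere on $\{H>0\}$. Since $H(u_n)\le2s_n$, we have $H=0$ on $[u_n+8s_n,v_n]$.

The time windows $\{|t-\xi_{n,i}|\le2\sqrt{s_n}\}$ are disjoint and lie in this interval. Outside them $y$ is constant. Inside the $i$-th window, $y$ moves only in the direction $-\nabla\ell_{n,i}$, and by (5.2) only while $\ell_{n,i}(y)\ge0$. So $\ell_{n,i}(y)$ is nonincreasing and never falls below $\min\{\ell_*,0\}$, where $\ell_*$ is its value at the start of the window.

At some time in the window $x=\xi_{n,i}$, and then (5.2) with $H=0$ forces $\ell_{n,i}(y)\le0$. The final value of $\ell_{n,i}(y)$ is therefore $\min\{\ell_*,0\}$. In other words, $y$ has been projected onto $\{\ell_{n,i}\le0\}$. Lemma 5.1(i) concludes the proof. ∎

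### 5.4 Separation of two solutions

For $N>n_0$, let $X^N$ solve (1.1) with drift $b^N$ and initial point $0$. Let $\tilde X^N$ solve the same equation with the additional deterministic drift
$$e^N(t)=6\varepsilon_Nh_{N+1}^{-1}\,1_{[t_N-h_{N+1}/6,\ t_N]}(t)\,e_3,$$
whose integral is $\varepsilon_Ne_3$. Let $y_1,\tilde y_1$ be the third coordinates of the two solutions, and put $D=\tilde y_1-y_1$.

**Proposition 5.3.** *If $n_0$ is large enough, then $\mathbb P(|D(t_{n_0})|\ge\varepsilon_{n_0}/2)\ge1/2$ for all $N>n_0$.*

*Proof.* **Step 1: a good event.** Fix $q\in(S/a,1/\alpha)$. Let $L^3$ be the third coordinate of $L$, and let $E_n=\{V_{t_{n-1}}-V_{t_n}>r_n\}$. Consider four conditions:

- (a) $V_t\le t^q$ for all $t\le t_{n_0}$;
- (b) $V_{v_n}-V_{u_n}\le\varepsilon_nn^{-1-\iota}$ for all $n>n_0$;
- (c) $\sum_{n>n_0}g_n1_{E_n}\le1/4$;
- (d) $\operatorname{dist}\big(y_1(t_n)+L^3_{u_n}-L^3_{t_n},\,B_n\big)>2\varepsilon_n$ for $n_0<n\le N$.

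Each fails with probability tending to zero as $n_0\to\infty$, uniformly in $N$. For (a) this is (2.2). For (b), the $n$-th condition fails with probability at most
$$Cn^{1+3\iota-S/2+\alpha(A+1+\iota)},$$
which is summable by (5.1). For (c), $g_n\mathbb P(E_n)\le Cn^{-2-a+\alpha R}$ is summable.

For (d), let $\varphi$ be the density of $L^3_{u_n}-L^3_{t_n}$, an increment independent of $y_1(t_n)$. Since $\varphi$ is unimodal and the points of $B_n$ are at least $r_n$ apart,
$$\sum_{c\in B_n}\varphi(c+v)\le2\|\varphi\|_0+1/r_n\qquad\text{for every }v.$$
So the $n$-th condition fails with probability at most $C\varepsilon_n(h_n^{-1/\alpha}+r_n^{-1})\le Cn^{-A+(1+a)/\alpha}$, which is summable.

For large $n_0$, all four conditions hold with probability at least $1/2$. We work on this event.

**Step 2: both solutions follow $\gamma$.** On $K$, (5.3) gives $|b^N-b_0|\le Ct^{R/a-1}+C|x-t|$ for $t\le1$. By Lemma 2.1(i), Gronwall's lemma and (a), both $X=X^N$ and $X=\tilde X^N$ satisfy
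$$|X_t-\gamma(t)|\le C(V_t+\varepsilon_N+t^{R/a})\le s_n/2 \tag{5.4}$$
in the $n$-th cycle, for $n_0<n\le N+1$. So (G) applies in these cycles.

The two solutions coincide until $e^N$ is switched on. While it acts, neither $b^N$ nor the reflection acts on $y$. Hence $D(t_N)=\varepsilon_N$.

**Step 3: one cycle.** Put $Q_n=|D(t_n)|/\varepsilon_n$. We claim that, if $n_0<n\le N$ and $Q_n\in[1/2,2]$, then
$$|\log(Q_{n-1}/Q_n)|\le Cn^{-1-\iota}+g_n1_{E_n}. \tag{5.5}$$

On $[t_n,u_n]$ only the noise acts on $y$, so $D$ is constant. By (d), no point of $B_n$ lies between $y_1(u_n)$ and $\tilde y_1(u_n)$.

On $[u_n,v_n]$ the drift along both solutions is $b_0$. By Lemma 2.1(i) and (b), each stays within $2\varepsilon_nn^{-1-\iota}$ of the noiseless solution with the same value at $u_n$. Lemmata 5.2 and 5.1 then give
$$|D(v_n)|=|D(t_n)|\big(1+O(n^{-1-\iota})\big),\qquad|y_1(v_n)|,\ |\tilde y_1(v_n)|\le r_n+2\varepsilon_n. \tag{5.6}$$

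On $[v_n,t_{n-1}]$ the reflection does not act on $y$. Write $G_n(\tilde y_1)-G_n(y_1)=\vartheta_tD$ with $\vartheta_t\in[0,1]$. By (5.4),
$$D'=\chi_n(t)\vartheta_tD+\omega_t,\qquad|\omega_t|\le3r_ns_n\operatorname{Lip}\chi_n .$$
By the last inequality in (5.1),
$$\int_{v_n}^{t_{n-1}}|\omega_t|\,dt\le Cn^{a-R-S}\le C\varepsilon_nn^{-1-\iota}.$$
Therefore
$$\log(Q_{n-1}/Q_n)=\int\chi_n(t)\vartheta_t\,dt-g_n+O(n^{-1-\iota}).$$

The integral always lies in $[0,g_n]$. Outside $E_n$, the noise moves $y_1$ and $\tilde y_1$ by at most $r_n$ during $[v_n,t_{n-1}]$, and the drift moves them by at most $Cr_n/n$. By (5.6) both then stay in $[-3r_n,3r_n]$, so we may take $\vartheta\equiv1$ and the integral equals $g_n$. This proves (5.5).

**Step 4: iteration.** We have $Q_N=1$. By (c), for large $n_0$ the right-hand sides of (5.5) sum to at most $1/2<\log2$. Downward induction gives $Q_n\in[1/2,2]$ for all $n_0\le n\le N$. ∎

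### 5.5 Proof of Theorem 1.2

Put
$$W^N=\int_0^\cdot b^N(X^N_s)\,ds,\qquad\tilde W^N=\int_0^\cdot\big(b^N(\tilde X^N_s)+e^N(s)\big)ds .$$
These processes are uniformly Lipschitz. Along a subsequence, $(L,W^N,\tilde W^N)$ therefore converges in law to some $(L,W,\tilde W)$. Set $X=\Gamma(L+W)$ and $\tilde X=\Gamma(L+\tilde W)$.

We have $b^N\to b$ and $e^N\to0$ uniformly. By (S1) and the continuity of $b$,
$$W=\int_0^\cdot b(X_s)\,ds,\qquad\tilde W=\int_0^\cdot b(\tilde X_s)\,ds .$$
For each $t$, the increments of $L$ after $t$ are independent of $(L,W^N,\tilde W^N)$ up to time $t$. This property passes to the limit, since $L$ has no fixed discontinuities. Thus $X$ and $\tilde X$ both solve (1.1) from $0$, with the same noise, in the augmented filtration of $(L,W,\tilde W)$.

Both processes are almost surely continuous at $t_{n_0}$. Proposition 5.3 and the portmanteau theorem give
$$\mathbb P\big(|X_{t_{n_0}}-\tilde X_{t_{n_0}}|\ge\varepsilon_{n_0}/2\big)\ge1/2 .$$
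So pathwise uniqueness fails. ∎

## Appendix A. Two auxiliary lemmata

The first lemma is a special case of the stochastic sewing lemma [13]. We include the short proof.

**Lemma A.1.** *Let $Z$ be adapted, with paths that are Lipschitz with a deterministic constant. Suppose that $\eta>1/2$ and $|\mathbb E[Z_t-Z_s\mid\mathcal F_s]|\le A(t-s)^\eta$ for $s\le t\le T$. Then $\|Z_t-Z_s\|_{L^p}\le C_{p,\eta}A(t-s)^\eta$ for $p\ge2$.*

*Proof.* Let $\Sigma_m$ be the sum of $\mathbb E[Z_v-Z_u\mid\mathcal F_u]$ over the dyadic subintervals $[u,v]$ of $[s,t]$ of generation $m$. Then $Z_t-Z_s-\Sigma_m$ is a sum of $2^m$ martingale differences of size $O(2^{-m})$, so it tends to zero in $L^p$.

The difference $\Sigma_{m+1}-\Sigma_m$ is the sum of the terms
$$\mathbb E[Z_v-Z_w\mid\mathcal F_w]-\mathbb E[Z_v-Z_w\mid\mathcal F_u],$$
where $w$ is the midpoint of $[u,v]$. These are martingale differences bounded by $2A(2^{-m}(t-s))^\eta$. By Burkholder's inequality,
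$$\|\Sigma_{m+1}-\Sigma_m\|_{L^p}\le C_pA\,2^{m(1/2-\eta)}(t-s)^\eta.$$
Sum over $m$ and use $|\Sigma_0|\le A(t-s)^\eta$. ∎

**Lemma A.2.** *Let $\alpha\in(1,2)$, $0<\gamma<\alpha/2$ and $|e|=1$. Then*
$$\mathbb E\Big[\big(1+\operatorname{osc}(L;[0,1])\big)^{2\gamma}\Big(\sup_{v\le1/2}\langle e,L_v\rangle\Big)^{-\gamma}\Big]<\infty .$$

*Proof.* Let $L'$ be $L$ with its jumps of size greater than $1$ removed. Let $\sigma$ be the time of the first such jump, and $N$ their number in $[0,1]$. The process $L'$, the times of the large jumps, and their values are independent. The supremum in the statement is at least
$$S'=\sup_{v<\sigma\wedge1/2}\langle e,L'_v\rangle .$$

Since $L=L'$ before $\sigma$, (2.1) gives, for $t\le1$,
$$\mathbb P\Big(\sup_{v\le t}\langle e,L'_v\rangle\le x\Big)\le\frac{Cx^{\alpha/2}t^{-1/2}}{\mathbb P(\sigma>1)}.$$
Also $\mathbb E(\sigma\wedge\frac12)^{-1/2}<\infty$. Hence $\mathbb P(S'\le x)\le Cx^{\alpha/2}$, and $(S')^{-\gamma}\in L^q$ for some $q>1$.

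The large jumps have finite moments of order $\max\{1,2\gamma\}<\alpha$. So, conditionally on $L'$ and the jump times, the expectation of $(1+\operatorname{osc}(L;[0,1]))^{2\gamma}$ is at most
$$C\big(1+\operatorname{osc}(L';[0,1])+N\big)^2.$$
This variable has moments of all orders, and Hölder's inequality completes the proof. ∎
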